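# The monotonicity of the radial period in the angular momentum and the existence of oscillating galaxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial periods of the stars of a spherical galaxy determine the essential spectrum of the linearised Vlasov–Poisson system. Simulations show that many galaxies also pulsate, without damping, more slowly than any of their stars. Proofs have been available only in plane symmetry, around a central point mass, or under unproved assumptions on the radial period. We consider the isotropic polytropes $f_0=(E_0-E)_+^k$. For $0<k\le4/3$ we prove that the radial period decreases with the angular momentum, and we show that this fails for $k$ near $7/2$. We deduce that every polytrope with $0<k\le 3/4$ has an undamped oscillating mode.

## 1. Introduction

A star bound in a spherical galaxy travels back and forth between a pericentre and an apocentre. The duration $T$ of one round trip is its radial period. Since $T$ varies from star to star, a small perturbation of the galaxy tends to be mixed away. Self-gravity opposes the mixing, and Binney and Tremaine [1, §5.5.3] ask whether a stable stellar system can sustain undamped oscillations.

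The standard model is the Vlasov–Poisson system
$$\partial_tf+\mathbf v\cdot\nabla_{\mathbf x}f-\nabla U\cdot\nabla_{\mathbf v}f=0,\qquad \Delta U=4\pi\int f\,d\mathbf v,\qquad U(\infty)=0 .$$
Its classical equilibria include the isotropic polytropes
$$f_0=\varphi(E)=(E_0-E)_+^k,\qquad E=\tfrac12|\mathbf v|^2+U(r),\qquad r=|\mathbf x|,\qquad 0<k<\tfrac72 .$$
They have finite mass $M$ and radius $R$, and they are nonlinearly stable [2]. An orbit is labelled by $E$ and by the squared angular momentum $L=|\mathbf x\wedge\mathbf v|^2$. The orbits of the galaxy have $U(0)<E\le E_0$ and $0\le L\le L_{\max}(E)$. We denote by $T_*$ the supremum of $T(E,L)$ over them.

At the linear level, the part of a spherical perturbation that is odd in $\mathbf v$ solves $\partial_t^2g+\mathcal Ag=0$. Here $\mathcal A=-\mathcal D^2-\mathcal B$ is the Antonov operator, with
$$\mathcal D=\mathbf v\cdot\nabla_{\mathbf x}-\nabla U\cdot\nabla_{\mathbf v},\qquad \mathcal Bg=4\pi|\varphi'(E)|\,w\int wg\,d\mathbf v,\qquad w=\frac{\mathbf x\cdot\mathbf v}{r}.$$
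The interval $(0,4\pi^2/T_*^2)$, called the principal gap, contains no essential spectrum. An eigenvalue in it is an undamped oscillation.

Simulations find such oscillations for $k$ up to roughly $1.2$ [3, 4]. Following Mathur [5], Hadžić, Rein and Straub [6] and Kunze [7] derived criteria for their existence. In [6] the criterion is verified for plane-symmetric states. For certain spherical shells it is verified under the assumption that the longest period belongs to the orbit of largest energy and smallest angular momentum. For a polytrope this assumption reads
$$T_*=T(E_0,0).\tag{1}$$
The inequality $\partial_LT\le0$ is also expected there. Oscillating modes are known for light shells around a point mass [8]. Kurth's explicit pulsating solutions [9] surround an equilibrium whose phase-space density is unbounded.

Straub [4] observed numerically that (1) holds, that $\partial_LT<0$ for $k$ up to about $2.35$, and that a criterion of Kunze is satisfied by some models. He also records that undamped oscillations had not been proved for any polytrope, King model or shell. We know of no later proof.

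The purpose of this paper is to give one.

**Theorem 1.1.** *For every $0<k\le 3/4$, the operator $\mathcal A$ has an eigenvalue $\lambda$ in the principal gap, with an eigenfunction odd in $\mathbf v$. Moreover*
$$\lambda\le\Big(\frac{10}{7-2k}\Big)^3\frac M{R^3}.$$

The main ingredient is the following result.

**Theorem 1.2.** *Let $0<k\le4/3$. Then*
$$\frac{\partial T}{\partial L}<0\qquad\text{for }\ U(0)<E\le E_0,\quad 0<L<L_{\max}(E),$$
*and (1) holds. If instead $k$ is close enough to $7/2$, then $\partial_LT>0$ on a nonempty open set of orbits of the galaxy.*

Theorem 1.1 does not cover the whole range seen in simulations. The exponents above $3/4$ and the King models are not settled here.

Our argument resembles the scheme by which Castelli [10] proved the monotonicity of the apsidal angle for power-law forces. The singular orbital integral is moved to the fixed interval $(0,1)$ and differentiated, and the contributions of $s$ and $1-s$ are paired. In [10] the sign of the paired integrand comes from power series and interval arithmetic. Our potential is not explicit, so we obtain the sign from a one-variable function that can be controlled along the Lane–Emden equation. This identifies $T_*$. We then bound $T_*$ by an elliptic integral and compare it with a Rayleigh quotient. No computer is needed.

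## 2. The orbital equation and the radial period

We rescale length and time so that $M=R=1$. Periods are then measured in units of $(R^3/M)^{1/2}$ and eigenvalues in units of $M/R^3$. Put
$$n=k+\tfrac32,\qquad \theta=E_0-U,\qquad \varrho=4\pi\int f_0\,d\mathbf v,\qquad m(r)=\int_0^r\varrho(s)s^2\,ds .$$
The equilibrium solves the Lane–Emden problem
$$\varrho=C\theta^n,\qquad \theta'=-\frac m{r^2},\qquad \theta(1)=0,\qquad m(1)=1,\tag{2}$$
with a constant $C>0$. The function $\theta$ is smooth and positive on $(0,1)$. We set
$$A=m/r^3,\qquad K=\varrho+A .$$

Following Hénon [11], we use the variable $\xi=r^2$ and the function $Y(\xi)=-2\xi\theta$. Primes on $\theta,m,\varrho,U$ denote $d/dr$. Primes on $Y$, $K$ and the functions built from them denote $d/d\xi$. By (2),
$$Y'=\frac mr-2\theta,\qquad Y''=\frac K2>0 .\tag{3}$$
With $a=2(E-E_0)\le0$, conservation of energy reads $(d\xi/dt)^2=4(a\xi-L-Y)$. Hence
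$$T=\int_{\xi_-}^{\xi_+}\frac{d\xi}{\sqrt{a\xi-L-Y(\xi)}},$$
where $\xi_\pm$ are the zeros of the radicand. For $L>0$ they lie in $(0,1)$, because the radicand is negative at $0$ and at $1$.

Since $Y'(0)=-2\theta(0)<a$ and $Y'(1)=1$, there is a unique $c\in(0,1)$ with $Y'(c)=a$. It gives the circular orbit of energy $E$. We write $c_0$ for its value at $E=E_0$, so that $Y'(c_0)=0$ and $c\le c_0$. Define
$$V(\xi)=Y(\xi)-Y(c)-a(\xi-c),\qquad h=L_{\max}(E)-L,$$
where $L_{\max}(E)=ac-Y(c)$. The radicand equals $h-V$.

Let $\xi=X(z)$ be the inverse of $z=\operatorname{sign}(\xi-c)\sqrt{V(\xi)}$. It does not depend on $L$. It is smooth where $0<\xi<1$ and $C^1$ up to the endpoints. The substitution $z=\sqrt h\,(2s-1)$ fixes the limits of integration:
$$T=\int_0^1\frac{X'\big(\sqrt h\,(2s-1)\big)}{\sqrt{s(1-s)}}\,ds.\tag{4}$$
We differentiate and pair $s$ with $1-s$. This gives
$$\frac{\partial T}{\partial L}=-\frac1{2\sqrt h}\int_0^{1/2}\frac{(1-2s)\,\mathcal I\big(\sqrt h\,(1-2s)\big)}{\sqrt{s(1-s)}}\,ds,\qquad \mathcal I(z):=X''(z)-X''(-z).\tag{5}$$
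Thus $\mathcal I>0$ on $(0,\sqrt h)$ implies $\partial_LT<0$.

## 3. Limiting values of the radial period

Formula (4) is continuous for $0\le L\le L_{\max}(E)$. For the circular orbit it gives $2\pi/\sqrt{K(c)}$. For the radial orbit, whose apocentre $r_+$ satisfies $U(r_+)=E$, it gives
$$T(E,0)=\sqrt2\int_0^{r_+}\frac{dr}{\sqrt{E-U}}=\sqrt2\int_0^1\Big(\int_t^1A(r_+\tau)\,\tau\,d\tau\Big)^{-1/2}dt .$$
The density decreases, and therefore so does $A$. It follows that $T(E,0)$ increases with $E$, a fact due to Kunze [7, Ch. 3]. In particular
$$T(E,0)\le T(E_0,0)=\sqrt2\int_0^1\frac{dr}{\sqrt{\theta}} .\tag{6}$$

## 4. Notation and preliminary results

We use the classical homology variables [12]
$$u=\frac{\varrho}{A},\qquad v=\frac m{r\theta},\qquad y=nv=-\frac{r\varrho'}{\varrho}.$$
A dot stands for $r\,d/dr=2\xi\,d/d\xi$. From (2),
$$\dot u=u(3-u-y),\qquad \dot v=v(u+v-1),\qquad \dot A=A(u-3),\tag{7}$$
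and $(u,v)\to(3,0)$ as $r\to0$.

**Lemma 4.1.** *Let $3/2<n<5$. On $(0,1)$:*

*i) $0<u<3$ and $5u+3y>15$;*

*ii) $\dot u<0$ and $u+v>1$.*

*Proof.* A strictly decreasing density is smaller than its mean over the enclosed ball, so $u<3$. For $Z=5u+3y-15$, equations (7) give
$$\dot Z=\Big(\frac y5-u\Big)Z+3\Big(\frac1n-\frac15\Big)y^2 .$$
Hence $m\varrho^{1/5}Z$ is strictly increasing. It vanishes at the centre, so $Z>0$.

Next, $u+y-3=(Z+2y)/5>0$, which gives $\dot u<0$. If $v\ge1$, the last claim is clear. If $v<1$, then $u>3-3v>1-v$. ∎

Put $S=3-u+uy$, which is positive. We have $K=A(1+u)$ and $\dot K=-AS$, while
$$\dot S=u\big(3y-3+u-(1-\tfrac1n)y^2\big).$$
Since $2\xi K'=\dot K$ and $4\xi^2K''=\ddot K-2\dot K$, we get
$$2\xi K'=-AS,\qquad 4\xi^2K''=A\Big(15-5u+2uy-u^2y+\big(1-\tfrac1n\big)uy^2\Big).\tag{8}$$

The function that decides the sign of $\mathcal I$ is
$$P:=Y'+\frac2\psi,\qquad\text{where}\quad \psi:=-\frac{4K'}{3K^2}>0 .$$
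By (3) and (8),
$$P=\frac mr\Big(1+\frac{3(1+u)^2}S\Big)-2\theta,\qquad P'=\frac{K\,(3KK''-5K'^2)}{2K'^2}=-\frac{Ku}{2S^2}\,\Sigma,\tag{9}$$
where
$$\Sigma=-3\big(1-\tfrac1n\big)y^2+24y-60+u\Big(\big(2+\tfrac3n\big)y^2-13y+20\Big)+3u^2y .\tag{10}$$

**Lemma 4.2.** *Suppose that $P(\xi)-P(c)$ has the sign of $c-\xi$ on $[\xi_-,\xi_+]$. Then $\partial_LT<0$. If it has the opposite sign, then $\partial_LT>0$.*

*Proof.* Differentiating $V(X(z))=z^2$ twice gives $X''=2(V'^2-KV)/V'^3$ for $z\ne0$. Let $b=\psi(c)$ and
$$F=\frac{V'^2}K\Big(1-\frac b2V'\Big)-V,\qquad\text{so that}\qquad X''-b=\frac{2K}{V'^3}\,F .$$
We have $V''=K/2$, $(1/K)'=3\psi/4$ and $V'=Y'-Y'(c)$. Therefore
$$F'=\frac34V'^2\Big(\psi-b-\frac12b\psi V'\Big)=\frac38\,b\,\psi\,V'^2\,\big(P(c)-P(\xi)\big).$$
Since $F(c)=0$, the first hypothesis gives $F>0$ for $\xi\ne c$. Now $V'$ has the sign of $z$, so $X''(z)>b>X''(-z)$ for $z>0$. Hence $\mathcal I>0$, and (5) applies. Under the second hypothesis all these signs are reversed. ∎

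**Remark 4.3.** The inequality $P'<0$ is Schaaf's condition $5Y'''^2>3Y''Y''''$ for a monotone period [13]; see also Chicone [14]. It fails near the surface of every polytrope, because there $u\to0$, $y\to\infty$ and $\Sigma\to-\infty$. Lemma 4.2 asks only that $P$ does not return to the value $P(c)$.

The first part of Theorem 1.2 is thus reduced to the next statement.

**Proposition 4.4.** *Let $3/2<n\le17/6$ and $0<c\le c_0$. Then $P(\xi)-P(c)$ has the sign of $c-\xi$ on the whole of $(0,1)$.*

## 5. Proof of the monotonicity in the angular momentum

We show that $P$ decreases as long as it is at least $2$, and that $P(c_0)>2$. Both steps use the function $G=m/r-\theta$, which satisfies
$$\frac{dG}{dr}=r\varrho,\qquad G(1)=1 .\tag{11}$$

### 5.1. The region where $P\ge2$

**Lemma 5.1.** *Let $3/2<n\le3$. Then $P'<0$ at every point of $(0,1)$ where $P\ge2$.*

*Proof.* If $y>7+3u$, then $S>3(1+u)^2$, and (9) and (11) give $P<2G<2$. So we may assume $y\le7+3u$, and we must prove $\Sigma>0$.

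The expression (10) increases with $1/n$. Hence
$$\Sigma\ge\Sigma_0:=-2y^2+24y-60+u(3y^2-13y+20)+3u^2y .$$
The quadratic $3y^2-13y+20$ is positive, so $\Sigma_0$ increases with $u\ge0$. There are three cases.

- If $0<y\le5$, Lemma 4.1 gives $u>3-3y/5\ge0$. Inserting this value, $\Sigma_0\ge y^2(4-18y/25)>0$.
- If $5\le y\le7$, then $\Sigma_0\ge-2y^2+24y-60\ge10$.
- If $y=7+t$ with $t>0$, then $u\ge t/3$. Hence $\Sigma_0\ge10-4t-2t^2+\frac t3(76+29t+3t^2)>0$. ∎

### 5.2. The outermost circular orbit

**Lemma 5.2.** *If $3/2<n\le17/6$, then $P(c_0)>2$.*

*Proof.* In this proof $r,m,\theta,\varrho,u$ denote values at $\xi=c_0$, and $N=2n-1\in(2,14/3]$. By (3), $m/r=2\theta$. Therefore
$$y=2n,\qquad G=\theta,\qquad r^2\varrho=2u\theta,\qquad P(c_0)=\frac{6\theta(1+u)^2}{3+Nu}.$$
The enclosed mass increases outwards. So for $r\le s\le1$,
$$0\le\theta(s)\le\theta-m\Big(\frac1r-\frac1s\Big)=\theta\Big(\frac{2r}s-1\Big).$$
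In particular $2r\ge1$. We insert this bound in (11) and substitute $\tau=2r/s-1$:
$$1-\theta=\int_r^1s\varrho(s)\,ds\le 2u\theta\int_0^1\frac{4\tau^n}{(1+\tau)^3}\,d\tau\le u\theta\int_0^1\tau^{n-3/2}\,d\tau=\frac{2u\theta}N .$$
The second inequality uses $1+\tau\ge2\sqrt\tau$. Thus $\theta\ge(1+2u/N)^{-1}$, and
$$P(c_0)\ge\frac{6(1+u)^2}{3+(N+6/N)u+2u^2}.$$
The convex function $N+6/N$ is less than $6$ at $N=2$ and at $N=14/3$. The denominator is therefore less than $3(1+u)^2$. ∎

*Proof of Proposition 4.4.* We have $P(c_0)>2$, and $P'<0$ wherever $P\ge2$. Moving to the left from $c_0$, we find that $P$ stays above $2$ and is strictly decreasing on $(0,c_0]$. This proves the claim for $\xi<c$ and shows that $P(c)>2$. Since $P'<0$ wherever $P=P(c)$, the function cannot return to that level for $\xi>c$. ∎

*Proof of Theorem 1.2.* For $k\le4/3$, Proposition 4.4 and Lemma 4.2 give $\partial_LT<0$. Hence $T(E,L)\le T(E,0)$, and (6) gives (1).

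Now let $n\to5$. The variables $u,v$ are scale invariant, so we may normalise the solution by $\theta(0)=C=1$. For $n=5$ it is $\theta=(1+r^2/3)^{-1/2}$, for which $v<1$ everywhere and $u\to0$ as $r\to\infty$.

Let $\varepsilon>0$. By continuous dependence on $n$, for all $n$ near $5$ there is a radius where $u<\varepsilon$ and $v<2$. Since $Y'=\theta(v-2)$ is increasing, $c_0$ lies beyond that radius. Lemma 4.1 ii) then gives $u(c_0)<\varepsilon$.

At $c_0$ we have $y=2n$, so (10) gives $\Sigma(c_0)\to-60$ as $n\to5$. Thus $P'>0$ near $c_0$ when $n$ is near $5$. By Lemma 4.2, $\partial_LT>0$ whenever $E$ is close to $E_0$ and $L$ is close to $L_{\max}(E)$. ∎

## 6. Proof of the existence of an oscillating mode

### 6.1. A bound for the longest period

In this subsection $3/2<n\le5/2$, and
$$\mu=\frac{3n}{10},\qquad \beta=\frac\mu{1-\mu},\qquad \kappa=3-4\mu\ge0 .$$
We compare $\theta$ with a rescaled form of its first Padé approximant in $r^2$.

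**Lemma 6.1.** *On $(0,1)$,*
$$\theta>\hat\theta:=\frac{(1+\beta)(1-r^2)}{2(1+\beta r^2)} .$$

*Proof.* Let $Q(u,v)=(3-u)(1+u)-2v(u-\kappa)$. Along the solution, (7) gives
$$\dot Q=-2(u+v-1)\big[u(3-u)-v((n-1)u+\kappa)\big].$$
Because $\kappa=3-6n/5$, this can be written as
$$\dot Q=\frac{2(u+v-1)}{1+u}\Big[v(3-u)\Big((3-n)u+\frac\kappa3\Big)-uQ\Big].$$
By Lemma 4.1, $\dot Q>0$ wherever $Q\le0$. Since $Q\to0$ at the centre, it follows that $Q>0$ on $(0,1)$.

The homology variables of $\hat\theta$ are
$$\hat u=\frac{r\Delta\hat\theta}{\hat\theta'}=\frac{3-\beta r^2}{1+\beta r^2}>0,\qquad \hat v=-\frac{r\hat\theta'}{\hat\theta}=\frac{2(1+\beta)r^2}{(1-r^2)(1+\beta r^2)} .$$
They satisfy $Q(\hat u,\hat v)=0$ and $\dot{\hat v}=\hat v(\hat u+\hat v-1)$. Also, $\hat v$ increases from $0$ to $\infty$ with positive derivative.

Define $t(r)\in(0,1)$ by $\hat v(t)=v(r)$. For fixed $v$, the function $Q(\cdot,v)$ is a concave quadratic which is positive at $0$. So $Q(u,v)>0$ implies $u(r)<\hat u(t)$, and
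$$\frac{d\log t}{d\log r}=\frac{u+v-1}{\hat u(t)+v-1}<1 .$$
Since $t\to1$ as $r\to1$, we get $t>r$, that is, $v(r)>\hat v(r)$. Hence $\theta/\hat\theta$ is strictly decreasing. Its limit at $r=1$ is $1$, because both functions vanish there with slope $-1$. ∎

**Proposition 6.2.** *For $0<k\le1$,*
$$T_*\le\pi\Big(1-\frac{3n}{40}-\frac{27n^2}{6400}\Big).$$

*Proof.* We use (1), (6) and Lemma 6.1, and put $r=\cos\phi$:
$$T_*\le2\int_0^{\pi/2}\sqrt{1-\mu\sin^2\phi}\;d\phi=\pi\Big(1-\frac\mu4-\frac{3\mu^2}{64}-\cdots\Big).$$
All the omitted terms of the series are negative. ∎

### 6.2. A bound for the lowest frequency

Let $H$ be the space of spherically symmetric functions on $\{f_0>0\}$ with
$$\|g\|^2=\iint \frac{|g|^2}{|\varphi'|}\,d\mathbf x\,d\mathbf v<\infty .$$
We use three results of Hadžić, Rein and Straub [6], valid for all the polytropes considered here.

- **(a)** The operator $\mathcal A$ is self-adjoint on the domain of all $g\in H$ whose weak derivatives $\mathcal Dg$ and $\mathcal D^2g$ lie in $H$. It preserves parity in $\mathbf v$.
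- **(b)** Its essential spectrum is the closure of the set of values $4\pi^2j^2/T(E,L)^2$, with $j=0,1,2,\dots$ and $(E,L)$ ranging over the orbits of the galaxy.
- **(c)** Its kernel consists of functions of $(E,L)$. On the orthogonal complement of the kernel, $\langle\mathcal Ag,g\rangle/\|g\|^2$ has a positive infimum.

Let $\lambda$ be the bottom of the spectrum of $\mathcal A$ on odd functions. These are orthogonal to the kernel, so $\lambda>0$ by (c).

The trial function below is the classical virial one, which also underlies Kunze's criterion [7, Cor. 2.2]. The value of $W$ is the Betti–Ritter formula [12].

**Proposition 6.3.** *We have $\lambda\le\big(5/(5-n)\big)^3$.*

*Proof.* Take $g=|\varphi'(E)|\,\mathbf x\cdot\mathbf v$, which is odd. Since $U''=\varrho-2A$,
$$\mathcal Dg=|\varphi'|\,(|\mathbf v|^2-rU'),\qquad \mathcal D^2g=-Kg .$$
For $k>0$ the weight $|\varphi'|$ is integrable over the support, so $g$ is in the domain of $\mathcal A$.

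Integration by parts gives $4\pi\int|\varphi'|w^2\,d\mathbf v=\varrho$. Hence $\mathcal Bg=\varrho g$ and $\mathcal Ag=Ag$. It follows that
$$\lambda\le\frac{\langle\mathcal Ag,g\rangle}{\|g\|^2}=\frac WI,\qquad W=\int_0^1\frac mr\,dm,\qquad I=\int_0^1r^2\,dm .$$

We integrate $\int\theta\,dm$ by parts in two ways. The first uses $\theta'=-m/r^2$, and the second uses $(\varrho\theta)'=(n+1)\varrho\theta'$:
$$\int_0^1\theta\,dm=\int_0^1\frac{m^2}{r^2}\,dr=2W-1,\qquad \int_0^1\theta\,dm=\frac{n+1}3W .$$
Thus $W=3/(5-n)$. Finally, Hölder's inequality gives
$$\frac35=\int_0^1m^{2/3}\,dm\le W^{2/3}I^{1/3}.$$
Therefore $W/I\le(5W/3)^3=\big(5/(5-n)\big)^3$. ∎

*Proof of Theorem 1.1.* Let $3/2<n\le9/4$. By Propositions 6.2 and 6.3,
$$\frac{\lambda T_*^2}{\pi^2}\le\Theta(n):=\Big(\frac5{5-n}\Big)^3\Big(1-\frac{3n}{40}-\frac{27n^2}{6400}\Big)^2 .$$
On this interval the logarithmic derivative of the first factor is at least $6/7$, and that of the second is at least $-1/4$. So $\Theta$ is increasing, and
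$$\Theta(n)\le\Theta(9/4)<6.02\cdot(0.81)^2<4 .$$
Thus $0<\lambda<4\pi^2/T_*^2$. By (b), $\lambda$ is not in the essential spectrum, so it is an isolated eigenvalue of finite multiplicity. It belongs to the spectrum of the restriction to odd functions, and hence has an odd eigenfunction $g_\lambda$.

The function $\cos(\sqrt\lambda\,t)\,g_\lambda$ is an undamped solution of the linearised system. The bound on $\lambda$ is Proposition 6.3 with the units restored. ∎
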